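\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts,cite,float}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal C}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wt}{\operatorname{wt}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{\textbf{The maximum number of minimal codewords\\ and of minimal access sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the largest number of minimal codewords in an $[n,k]$ linear code over $\F_q$. For $n\le q(k-1)$ we show that it equals $\binom{n}{k-1}(1-1/q)^{n-k}$ up to a factor $O(\sqrt k)$. This determines its exponential growth for every rate and every field. For binary codes of any fixed rate above $1/2$, and for $q$-ary codes of high rate, we remove the factor $\sqrt k$. In particular, the largest number of minimal codewords in a binary code of length $n$ has order $(3/2)^n/\sqrt n$. We also prove that a perfect secret sharing scheme with $n$ shares from an alphabet of size $q$, linear or not, has at most $(2-1/q)^n$ minimal access sets. Schemes from linear codes attain this bound up to a factor $16\sqrt n$.
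\end{abstract}

\section{Introduction}
\label{sec:intro}

Fix a prime power $q$ and put $[n]=\{1,\ldots,n\}$. For $c\in\F_q^n$, we write $\supp(c)\subseteq[n]$ for the set of its nonzero positions and $\wt(c)$ for the number of them. A nonzero codeword $c$ of a linear code $\cC\subseteq\F_q^n$ is \textit{minimal} if every codeword supported inside $\supp(c)$ is a scalar multiple of $c$. We always count minimal codewords up to scalar multiples, and denote their number by $M(\cC)$. Set
\[
M_q(n,k)=\max\{M(\cC):\ \cC\text{ is an }[n,k]\text{ code over }\F_q\},\qquad M_q(n)=\max_k M_q(n,k).
\]
Equivalently, $M_q(n)$ is the largest number of circuits of an $\F_q$-representable matroid on $n$ elements.

Minimal codewords form a test set for maximum likelihood decoding \cite{Hwang,AB}, they describe the facets of the Voronoi region of a binary code \cite{Agrell}, and they give the minimal access sets of Massey's secret sharing scheme \cite{Massey}. Much work has gone into \textit{minimal codes}, in which all nonzero codewords are minimal. For instance, Tao, Feng and Li \cite{TFL} built such codes from partial difference sets and counted the minimal access sets of the resulting schemes. A minimal code must have $n\ge(q+1)(k-1)$ \cite{ABNR}. For shorter codes, the basic question is how many of the codewords can be minimal.

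Two upper bounds are classical. One counts all codewords, and the other holds for arbitrary matroids.

\begin{lemma}\cite{DSL,Long}\label{lem_known}
We have $M_q(n,k)\le\min\left\{\frac{q^k-1}{q-1},\binom{n}{k-1}\right\}$.
\end{lemma}

Ashikhmin and Barg \cite{AB} computed the expected number of minimal codewords of a random code. Alahmadi, Aldred, dela Cruz, Sol\'e and Thomassen \cite{Long} then studied the exponent
\[
E(R)=\limsup_{n\to\infty}\frac1n\log_2M_2(n,\lceil Rn\rceil).
\]
With $h_2$ the binary entropy function, random coding and Lemma \ref{lem_known} give the following.

\begin{lemma}\cite{Long}\label{lem_exp}
We have $E(R)=R$ for $0<R\le1/2$. For $1/2<R<1$, we have
\[
h_2(R)-1+R\le E(R)\le\min\{R,h_2(R)\}.
\]
\end{lemma}

The two sides differ for every $R\in(1/2,1)$. Agrell \cite{Agrell} improved the bound $2^k$ by a factor of order $n$ in this range, and further bounds and exact values for special parameters appear in \cite{NK,CK}. To our knowledge, the exponents in Lemma \ref{lem_exp} have not been improved. They place $M_2(n)$ between roughly $1.5^n$ and $1.709^n$. Table \ref{table_exp} compares the known upper bound with the value obtained here.

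\begin{table}[H]
\centering
\caption{The exponent $E(R)$ for binary codes}\label{table_exp}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$R$ & $0.6$ & $2/3$ & $0.75$ & $0.8$ & $0.9$\\ \hline
Upper bound in Lemma \ref{lem_exp} & $0.600$ & $0.667$ & $0.750$ & $0.722$ & $0.469$\\ \hline
True value (Corollary \ref{cor_exp}) & $0.571$ & $0.585$ & $0.561$ & $0.522$ & $0.369$\\ \hline
\end{tabular}
\end{table}

We now describe our results. Put
\begin{equation}\label{eqn_F}
F_q(n,k)=\binom{n}{k-1}\left(1-\frac1q\right)^{n-k}.
\end{equation}
In Theorem \ref{thm_all} we show that
\[
\tfrac14F_q(n,k)\le M_q(n,k)\le7\sqrt k\,F_q(n,k)\qquad\text{whenever }n\le q(k-1),
\]
and that $M_q(n,k)$ has order $q^{k-1}$ otherwise. So $E(R)$ equals the random coding exponent, and the same holds over every field. In Theorem \ref{thm_const} we replace $7\sqrt k$ by a constant for every fixed rate above a threshold $R_q<1$, where $R_2=1/2$. This gives the order of magnitude of $M_2(n,k)$ at every fixed rate other than $1/2$, and it yields $M_2(n)=\Theta((3/2)^n/\sqrt n)$.

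The bound on the number of minimal access sets does not need linearity. In Theorem \ref{thm_ss} we prove that every perfect secret sharing scheme whose $n$ shares take at most $q$ values each has at most $(2-1/q)^n$ minimal access sets. For prime powers $q$, this is sharp up to a factor $16\sqrt n$.

The lower bound $\frac14F_q(n,k)$ is the known random coding bound, and the upper bounds are our contribution. The exponent comes from a short double count in the style of the Johnson bound. The removal of $\sqrt k$ rests on Theorem \ref{thm_anti}, which says that a linear function of a random word cannot predict its weight when the rank is below the entropy of the word. This extends to biased words a theorem of Linial and Samorodnitsky \cite{LS}, by which any one weight occurs in only an $O(1/\sqrt n)$ fraction of a binary linear code of fixed rate above $1/2$. Our arguments for secret sharing build on the Fourier method of Bogdanov, Guo and Komargodski \cite{BGK} and on the collision argument of Kilian and Nisan (see \cite{CCX}), both developed for threshold schemes.

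Section \ref{sec:prelim} collects the facts we need on ranks and on discrete distributions. Section \ref{sec:main} contains the bounds for linear codes, and Section \ref{sec:ss} those for secret sharing schemes. Section \ref{sec:concl} lists what remains open.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $\cC$ is an $[n,k]$ code over $\F_q$ and $r=n-k$. We fix a $k\times n$ generator matrix $G$ and an $r\times n$ parity check matrix $H$ of $\cC$.

\subsection{Minimal codewords and ranks}

\begin{lemma}\cite{AB}\label{lem_rank}
Let $c\in\cC$ be nonzero and let $S=\supp(c)$. The following are equivalent:
\begin{enumerate}
\item $c$ is minimal;
\item the columns of $H$ indexed by $S$ have rank $|S|-1$;
\item the columns of $G$ indexed by $[n]\setminus S$ have rank $k-1$.
\end{enumerate}
\end{lemma}

Indeed, each condition says that the codewords supported inside $S$ form a space of dimension one. In particular, a minimal codeword has weight at most $r+1$, and its support determines it up to a scalar.

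\subsection{Some facts on discrete distributions}

\begin{lemma}\label{lem_mode}
An integer-valued random variable with variance at most $v$ takes some value with probability at least $\frac{3}{4(4\sqrt v+1)}$.
\end{lemma}
\begin{IEEEproof}
By Chebyshev's inequality, the variable lies within $2\sqrt v$ of its mean with probability at least $3/4$. This interval contains at most $4\sqrt v+1$ integers.
\end{IEEEproof}\vspace*{10pt}

If $1\le w<n$ and $p=w/n$, then the binomial distribution with parameters $n,p$ has mode $w$ and variance at most $w$. Hence
\begin{equation}\label{eqn_mode1}
\binom nwp^w(1-p)^{n-w}\ge\frac1{7\sqrt w}.
\end{equation}
Now take the binomial distribution with parameters $n$ and $\frac{q-1}{2q-1}\in[\frac13,\frac12)$. Lemma \ref{lem_mode} and Stirling's formula give
\begin{equation}\label{eqn_mode2}
\frac{(2-1/q)^n}{4\sqrt n}\le\max_w\binom nw\left(1-\frac1q\right)^w\le C_0\frac{(2-1/q)^n}{\sqrt n}
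\end{equation}
for an absolute constant $C_0$. For $n\ge2$, the maximum is attained at some $w$ with $1\le w\le n-1$.

Let $0<\sigma<1$. A random vector over $\F_q$ is \textit{$\sigma$-biased} if its coordinates are independent, each being $0$ with probability $1-\sigma$ and any given nonzero element with probability $\sigma/(q-1)$. The entropy of one coordinate is
\[
\mathsf h_q(\sigma)=-\sigma\ln\sigma-(1-\sigma)\ln(1-\sigma)+\sigma\ln(q-1).
\]
On $(0,1)$, the function $\mathsf h_q(\sigma)/\sigma$ decreases strictly from $\infty$ to $\ln(q-1)$. So there is a unique $\sigma_q\in(0,1)$ with $\mathsf h_q(\sigma_q)=q\sigma_q\ln q$, and
\begin{equation}\label{eqn_sigma}
\mathsf h_q(\sigma)>q\sigma\ln q\qquad\text{for }0<\sigma<\sigma_q.
\end{equation}
Define
\begin{equation}\label{eqn_Rq}
R_q=\frac1{1+q\sigma_q}.
\end{equation}
Since $\mathsf h_q\le\ln q$, we have $\sigma_q\le1/q$ and $1/2\le R_q<1$. In the binary case, $\sigma_2=R_2=1/2$.

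\section{The maximum number of minimal codewords}
\label{sec:main}

\subsection{Bounds for all lengths, dimensions and fields}

\begin{thm}\label{thm_all}
Let $2\le k\le n$, and let $F_q(n,k)$ be as in Eqn. \eqref{eqn_F}. Then $M_q(n,k)\ge\frac14F_q(n,k)$. Moreover:
\begin{enumerate}
\item if $n\ge q(k-1)$, then $q^{k-1}\le M_q(n,k)<2q^{k-1}$;
\item if $n\le q(k-1)$, then $M_q(n,k)\le7\sqrt k\,F_q(n,k)$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
{\bf Step 1:} We prove that $M_q(n,k)\ge\frac14F_q(n,k)$. If $r=0$, then $M_q(n,k)=F_q(n,k)=n$. Otherwise choose an $r\times n$ matrix $H$ uniformly at random. Call an $(r+1)$-subset of $[n]$ good if its first $r$ columns form a basis in which its last column has no zero coordinate. A given subset is good with probability
\[
\left(1-\frac1q\right)^r\prod_{i=1}^r(1-q^{-i})\ge\frac14\left(1-\frac1q\right)^r.
\]
Hence some $H$ has at least $\frac14F_q(n,k)$ good subsets. This $H$ has rank $r$, because it has at least one good subset. By Lemma \ref{lem_rank}, each good subset is the support of a minimal codeword in the kernel of $H$.

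\noindent{\bf Step 2:} We prove 1). The upper bound follows from Lemma \ref{lem_known}. Let $e_1,\ldots,e_k$ be the standard basis of $\F_q^k$. Take $G$ with the columns $e_i+ae_k$, where $1\le i<k$ and $a\in\F_q$, followed by $n-q(k-1)$ zero columns. If $u\in\F_q^k$ has $u_k=1$, then $uG$ vanishes at the $k-1$ independent columns $e_i-u_ie_k$. These $q^{k-1}$ codewords are pairwise nonproportional, and they are minimal by Lemma \ref{lem_rank}.

\noindent{\bf Step 3:} We prove 2). Let $\cC$ be any $[n,k]$ code and let $0\le s\le k-1$. We count the pairs $(c,I)$ in which $c$ is a minimal codeword, $I$ indexes $k-1-s$ independent columns of $G$, and $c$ vanishes on $I$. By Lemma \ref{lem_rank}, each $c$ occurs in at least $\binom{k-1}{s}$ pairs. The codewords vanishing on a given $I$ form a space of dimension $s+1$, so $I$ occurs in fewer than $q^{s+1}/(q-1)$ pairs. Therefore
\[
M(\cC)\le\frac{q^{s+1}}{q-1}\cdot\frac{\binom{n}{k-1-s}}{\binom{k-1}{s}}
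=\frac{q^{s+1}}{q-1}\cdot\frac{\binom{n}{k-1}}{\binom{r+1+s}{s}}
=\frac{1-1/q}{b(s)}\,F_q(n,k),
\]
where
\[
b(s)=\binom{r+1+s}{s}q^{-s}\left(1-\frac1q\right)^{r+2}.
\]
The numbers $b(s)$, $s\ge0$, form a negative binomial distribution with variance $(r+2)q/(q-1)^2$. Since $b(s)/b(s-1)=(r+1+s)/(qs)$, the largest of them is $b(s_0)$ with $s_0=\lfloor(r+1)/(q-1)\rfloor$. The hypothesis $n\le q(k-1)$ gives $s_0\le k-1$ and $r+2\le qk$. So we may take $s=s_0$, and Lemma \ref{lem_mode} yields
\[
\frac{1-1/q}{b(s_0)}\le\frac43\left(4\sqrt{\frac{r+2}{q}}+1\right)\le7\sqrt k.
\]
This proves 2).
\end{IEEEproof}\vspace*{10pt}

Applying Stirling's formula to Theorem \ref{thm_all}, we obtain the exponent at every rate.

\begin{cor}\label{cor_exp}
Fix $q$ and $0<R<1$. If $n\to\infty$ and $k/n\to R$, then
\[
\frac1n\log_2M_q(n,k)\longrightarrow
\begin{cases}
R\log_2q,&\text{if }R\le1/q,\\
h_2(R)+(1-R)\log_2(1-1/q),&\text{if }R\ge1/q.
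\end{cases}
\]
In particular, $E(R)=h_2(R)-1+R$ for $1/2\le R<1$.
\end{cor}

\begin{remark}\label{rem_sqrt}
The factor $\sqrt k$ cannot be removed throughout the range of 2). If $n=q(k-1)$, then $F_q(n,k)=O(q^{k-1}/\sqrt k)$, while $M_q(n,k)\ge q^{k-1}$. The codewords of Step 2 show how this happens: they all have the same weight, and their nonzero multiples make up a fraction $1-1/q$ of the code. To remove $\sqrt k$ at higher rates, we must rule out such a concentration of weights.
\end{remark}

\subsection{The weight of a random word given its syndrome}

For $0<\sigma<1$ and real $\theta$, define $\mu_\theta:\F_q\to\mathbb C$ by
\[
\mu_\theta(0)=1-\sigma,\qquad \mu_\theta(a)=\frac{\sigma e^{\mathrm i\theta}}{q-1}\quad(a\ne0).
\]
For $f:\F_q\to\mathbb C$, put $(\mu_\theta*f)(x)=\sum_a\mu_\theta(a)f(x-a)$. The next lemma combines two effects. If $f$ is concentrated at one point, then the convolution spreads it out. If it is not, then the phases cause cancellation.

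\begin{lemma}\label{lem_contract}
For every $q$, $\sigma$ and $\delta>0$ there is $\kappa\in(0,1]$ with the following property. For all real $\theta$ and all $f:\F_q\to\mathbb C$, if $\beta=\kappa\sin^2\theta$, then
\[
\sum_{x\in\F_q}|(\mu_\theta*f)(x)|^{1+\beta}\le e^{-\beta(\mathsf h_q(\sigma)-\delta/2)}\sum_{x\in\F_q}|f(x)|^{1+\beta}.
\]
\end{lemma}
\begin{IEEEproof}
Let $\eta=\min_a\mu_0(a)$. Choose $L\ge1$ with $1/L+q^2e^{-L}\le\delta/2$, and set $\kappa=\eta^3/(qL)$ and $\alpha=1+\beta$. After translating and scaling a nonzero $f$, we may assume that $f(0)=1=\max_x|f(x)|$. Write
\[
t_x=|f(x)|,\qquad u=\mu_\theta*f,\qquad X=\mu_0*|f|,\qquad D=X-|u|.
\]
Then $\eta\le\mu_0(x)\le X(x)\le1$ and $D(x)\ge0$ for all $x$.

\noindent{\bf Step 1:} We bound the cancellation from below. Choose $y\ne0$ with $t_y$ maximal, and write $f(y)=t_ye^{\mathrm i\varphi}$. For $A,B\ge0$ with $A+B\le1$, the identity $(A+B)^2-|A+Be^{\mathrm i\psi}|^2=2AB(1-\cos\psi)$ gives
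\[
A+B-|A+Be^{\mathrm i\psi}|\ge AB(1-\cos\psi).
\]
In each of $u(0)$ and $u(y)$, apply this to the two terms containing $f(0)$ and $f(y)$, and apply the triangle inequality to the other terms. The relative phases are $\varphi+\theta$ and $\varphi-\theta$, so
\[
D(0)+D(y)\ge\eta^2t_y(2-2\cos\varphi\cos\theta)\ge\eta^2t_y\sin^2\theta.
\]
Since $0\le\beta\le1$, we have $|u|^\alpha\le X^\beta(X-D)\le X^\alpha-\eta D$. Summing over $x$ and using $qt_y\ge\sum_{x\ne0}t_x$, we get
\begin{equation}\label{eqn_cancel}
\sum_x|u(x)|^\alpha\le\sum_xX(x)^\alpha-L\beta\sum_{x\ne0}t_x.
\end{equation}

\noindent{\bf Step 2:} We estimate the right hand side. Put $\Lambda=\sum_a\mu_0(a)^\alpha$. The derivative of $z^\alpha$ is at most $\alpha$ on $[0,1]$, so
\[
\sum_xX(x)^\alpha\le\Lambda+\alpha\sum_x\bigl(X(x)-\mu_0(x)\bigr)=\Lambda+\alpha\sum_{x\ne0}t_x.
\]
By convexity, $\Lambda\ge q^{-\beta}$. Thus, for $t>0$, we have $\Lambda t^\alpha\ge t(t/q)^\beta\ge t-\beta t\ln(q/t)$, and so
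\[
\alpha t-L\beta t\le\Lambda t^\alpha+\beta t\bigl(1-L+\ln(q/t)\bigr)\le\Lambda t^\alpha+\beta qe^{-L}.
\]
The last step holds because $t(1-L+\ln(q/t))$ is largest at $t=qe^{-L}$. The resulting bound also holds for $t=0$. Substituting into \eqref{eqn_cancel} and using $t_0=1$, we obtain
\[
\sum_x|u(x)|^\alpha\le(\Lambda+\beta q^2e^{-L})\sum_xt_x^\alpha.
\]
Finally, $e^{-z}\le1-z+z^2$ for $z\ge0$, and $z\ln^2z\le1$ for $0<z\le1$. Hence $\Lambda\le1-\beta\mathsf h_q(\sigma)+q\beta^2$. As $q\beta\le1/L$, we have
\[
\Lambda+\beta q^2e^{-L}\le1-\beta\bigl(\mathsf h_q(\sigma)-\delta/2\bigr),
\]
and the lemma follows.
\end{IEEEproof}\vspace*{10pt}

\begin{thm}\label{thm_anti}
For every $q$, $\sigma\in(0,1)$ and $\delta>0$ there is a constant $C$ with the following property. Let $m\ge1$, and let $A$ be an $r\times m$ matrix over $\F_q$ with $r\ln q\le(\mathsf h_q(\sigma)-\delta)m$. If $\mathbf x\in\F_q^m$ is $\sigma$-biased, then for every function $g:\F_q^r\to\mathbb Z$,
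\[
\Pr[\wt(\mathbf x)=g(A\mathbf x)]\le\frac{C}{\sqrt m}.
\]
\end{thm}
\begin{IEEEproof}
Fix $\theta$, and take $\kappa$ and $\beta$ from Lemma \ref{lem_contract}. Let $v_1,\ldots,v_m$ be the columns of $A$. Let $\nu_0$ be the indicator function of $0\in\F_q^r$, and define
\[
\nu_j(s)=\sum_{a\in\F_q}\mu_\theta(a)\nu_{j-1}(s-av_j),\qquad 1\le j\le m.
\]
Then
\begin{equation}\label{eqn_nu}
\nu_m(s)=\sum_{w}\Pr[A\mathbf x=s,\ \wt(\mathbf x)=w]\,e^{\mathrm iw\theta}.
\end{equation}
Apply Lemma \ref{lem_contract} to $f(x)=\nu_{j-1}(s+xv_j)$, sum over all $s\in\F_q^r$ and divide by $q$. This gives
\[
\sum_s|\nu_j(s)|^{1+\beta}\le e^{-\beta(\mathsf h_q(\sigma)-\delta/2)}\sum_s|\nu_{j-1}(s)|^{1+\beta},
\]
including when $v_j=0$. By induction and H\"older's inequality,
\[
\Bigl(\sum_s|\nu_m(s)|\Bigr)^{1+\beta}\le q^{r\beta}e^{-\beta m(\mathsf h_q(\sigma)-\delta/2)}\le e^{-\beta\delta m/2}.
\]
Since $1+\beta\le2$, we have $\sum_s|\nu_m(s)|\le\exp(-\kappa\delta m\sin^2\theta/4)$. Fourier inversion of \eqref{eqn_nu} in $\theta$ now shows that
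\[
\sum_s\Pr[A\mathbf x=s,\ \wt(\mathbf x)=g(s)]\le\frac1{2\pi}\int_{-\pi}^{\pi}e^{-\kappa\delta m\sin^2\theta/4}\,d\theta\le\frac{2}{\sqrt{\kappa\delta m}}.
\]
Here we used $\sin\theta\ge2\theta/\pi$ on $[0,\pi/2]$.
\end{IEEEproof}\vspace*{10pt}

We shall use the following version, which is uniform as the bias tends to zero.

\begin{cor}\label{cor_anti}
Let $0<\sigma_0<\sigma_q$. There is a constant $C_1=C_1(q,\sigma_0)$ with the following property. Suppose that $0<\sigma\le\sigma_0$ and $qm\sigma=r+1$. Then for every $r\times m$ matrix $A$, every $g:\F_q^r\to\mathbb Z$ and a $\sigma$-biased $\mathbf x\in\F_q^m$,
\[
\Pr[\wt(\mathbf x)=g(A\mathbf x)]\le\frac{C_1}{\sqrt{r+1}}.
\]
\end{cor}
\begin{IEEEproof}
By \eqref{eqn_sigma}, we can choose $\delta\in(0,1/2)$ with $(1-\delta)(\mathsf h_q(\sigma_0)-\delta)\ge q\sigma_0\ln q$. Generate $\mathbf x$ in two stages. First put each coordinate into a set $K$ independently with probability $\sigma/\sigma_0$. Then let $\mathbf x$ be $\sigma_0$-biased on $K$ and zero elsewhere.

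The size of $K$ has mean $\bar m=(r+1)/(q\sigma_0)$ and variance at most $\bar m$. So $|K|<(1-\delta)\bar m$ with probability at most $\min\{1,1/(\delta^2\bar m)\}\le1/(\delta\sqrt{\bar m})$. For every other $K$, we have $(\mathsf h_q(\sigma_0)-\delta)|K|\ge r\ln q$. Theorem \ref{thm_anti}, applied to the columns indexed by $K$, then bounds the conditional probability by $C/\sqrt{|K|}\le C\sqrt{2/\bar m}$.
\end{IEEEproof}

\subsection{Bounds that are sharp up to a constant factor}

\begin{thm}\label{thm_const}
Let $R_q$ be as in Eqn. \eqref{eqn_Rq}, so that $R_2=1/2$. For every $q$ and $\varepsilon>0$ there is a constant $C$ such that
\[
\tfrac14F_q(n,k)\le M_q(n,k)\le C\,F_q(n,k)
\]
whenever $k\ge2$ and $(R_q+\varepsilon)n\le k\le n$.
\end{thm}
\begin{IEEEproof}
The lower bound is part of Theorem \ref{thm_all}. For the upper bound we may assume that $n\ge2/\varepsilon$, since finitely many pairs $(n,k)$ can be absorbed into $C$. Set
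\[
p=\frac{r+1}{n},\qquad\tau=\frac{qp}{q-1},\qquad\sigma=\frac{p}{q(1-p)}.
\]
Then $p\le p_0:=1-R_q-\varepsilon/2$. It follows that
\[
\tau\le2p\le1-\varepsilon,\qquad\sigma\le\sigma_0:=\frac{p_0}{q(1-p_0)}<\sigma_q,\qquad q(k-1)\sigma=r+1.
\]
Put $\gamma=qC_1/\sqrt{r+1}$, with $C_1=C_1(q,\sigma_0)$ from Corollary \ref{cor_anti}. Let $T$ be a random subset of $[n]$ that contains each position independently with probability $\tau$.

Take any $[n,k]$ code $\cC$. Fix $0\le i\le r$, and let $\mathcal S_i$ be the family of supports of its minimal codewords of weight $w=r+1-i$. By Lemma \ref{lem_rank}, the columns of $H$ indexed by $S\in\mathcal S_i$ have rank $r-i$. We can therefore fix a set $\widehat S\supseteq S$ of size $r+1$ whose columns have rank $r$. For a fixed $j$ with $0\le j\le i$, define
\[
Z_S=\begin{cases}q^{w+j-|T|},&\text{if }S\subseteq T\text{ and }|T\cap\widehat S|=w+j,\\0,&\text{otherwise,}\end{cases}
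\qquad Z=\sum_{S\in\mathcal S_i}Z_S.
\]
We compare the first two moments of $Z$.

\noindent{\bf Step 1:} We compute $\E Z_S$. Put $T'=T\setminus\widehat S$. The event $Z_S\ne0$ depends only on $T\cap\widehat S$, so it is independent of $T'$. Its probability is
\[
\lambda_j=\binom ij\tau^{w+j}(1-\tau)^{i-j},
\]
and on this event $Z_S=q^{-|T'|}$. There are $k-1$ positions outside $\widehat S$, and $1-\tau+\tau/q=1-p$. Hence
\begin{equation}\label{eqn_first}
\E Z_S=\lambda_j(1-p)^{k-1}.
\end{equation}

\noindent{\bf Step 2:} We show that $\E[Z_SZ]\le\gamma\,\E Z_S$. For $c\in\cC$, let $c'\in\F_q^{k-1}$ be its restriction to $[n]\setminus\widehat S$. All nonzero terms of $Z$ are equal. So, on the event $Z_S\ne0$,
\[
Z_SZ\le q^{-2|T'|}\,\bigl|\{c\in\cC:\ \wt(c)=w,\ \supp(c')\subseteq T'\}\bigr|.
\]
Let $\mathbf x\in\F_q^{k-1}$ be $\sigma$-biased. We have $\tau/q^2=(1-p)\sigma/(q-1)$ and $1-\tau+\tau/q^2=(1-p)(1-\sigma)$. Taking expectations, we get
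\begin{align*}
\E[Z_SZ]&\le\lambda_j\sum_{c\in\cC,\ \wt(c)=w}\left(\frac{\tau}{q^2}\right)^{\wt(c')}\left(1-\tau+\frac{\tau}{q^2}\right)^{k-1-\wt(c')}\\
&=\lambda_j(1-p)^{k-1}\sum_{c\in\cC,\ \wt(c)=w}\Pr[\mathbf x=c'].
\end{align*}
Let $B$ and $A$ consist of the columns of $H$ inside and outside $\widehat S$, respectively. Since $B$ is an $r\times(r+1)$ matrix of rank $r$, the equation $By=-s$ has exactly $q$ solutions $y_1(s),\ldots,y_q(s)$ for each $s\in\F_q^r$. The codewords $c$ with $c'=x$ are those whose restriction to $\widehat S$ is one of the $y_l(Ax)$. So the last sum equals
\[
\sum_{l=1}^q\Pr\bigl[\wt(\mathbf x)=w-\wt(y_l(A\mathbf x))\bigr],
\]
which is at most $\gamma$ by Corollary \ref{cor_anti}. Together with \eqref{eqn_first}, this proves the claim.

\noindent{\bf Step 3:} Summing Step 2 over $S$ gives $(\E Z)^2\le\E Z^2\le\gamma\,\E Z$, so $\E Z\le\gamma$. In other words,
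\[
|\mathcal S_i|\,\lambda_j(1-p)^{k-1}\le\gamma,\qquad 0\le j\le i.
\]
We add these inequalities and use $\sum_j\lambda_j=\tau^{r+1-i}$. With \eqref{eqn_mode1}, we obtain
\[
|\mathcal S_i|\le(i+1)\tau^i\,\frac{\gamma\,(1-1/q)^{r+1}}{p^{r+1}(1-p)^{k-1}}\le7qC_1(i+1)\tau^iF_q(n,k).
\]
Finally, $\sum_{i\ge0}(i+1)\tau^i=(1-\tau)^{-2}\le\varepsilon^{-2}$. Therefore $M(\cC)=\sum_i|\mathcal S_i|\le7qC_1\varepsilon^{-2}F_q(n,k)$.
\end{IEEEproof}\vspace*{10pt}

\begin{cor}\label{cor_length}
There is an absolute constant $C$ such that, for all $q$ and all $n\ge2$,
\[
\frac{(2-1/q)^n}{16\sqrt n}\le M_q(n)\le C\left(2-\frac1q\right)^n
\qquad\text{and}\qquad
M_2(n)\le C\,\frac{(3/2)^n}{\sqrt n}.
\]
\end{cor}
\begin{IEEEproof}
With $w=n-k+1$, we have $F_q(n,k)=\frac{q}{q-1}\binom nw(1-1/q)^w$. The lower bound follows from \eqref{eqn_mode2} and Theorem \ref{thm_all}. So does the first upper bound for the dimensions with $n\le q(k-1)$. For the other dimensions, $M_q(n,k)\le2q^{n/q}\le2(3/2)^n$.

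Now let $q=2$. If $k\ge0.55n$, we apply Theorem \ref{thm_const} and \eqref{eqn_mode2}. Otherwise $M_2(n,k)\le2^{0.55n}<1.47^n$.
\end{IEEEproof}

\section{Minimal access sets of secret sharing schemes}
\label{sec:ss}

Consider $n$ participants, and suppose that the share of participant $i$ takes at most $q_i$ values. Here $q_i$ is any positive integer, and we identify the values with elements of $\mathbb Z_{q_i}$. A \textit{secret sharing scheme} assigns a probability distribution $P_s$ on $\prod_i\mathbb Z_{q_i}$ to each secret $s$, and there are at least two secrets. For $S\subseteq[n]$, let $P_{s,S}$ be the marginal of $P_s$ on $S$. We call $S$ an \textit{access set} if the $P_{s,S}$ have pairwise disjoint supports, and \textit{forbidden} if they are all equal. The scheme is \textit{perfect} if every set is of one of these two kinds. Minimal access sets and maximal forbidden sets are taken with respect to inclusion.

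Massey's scheme \cite{Massey} is the linear case. Let $v_0,v_1,\ldots,v_n\in\F_q^r$ with $v_0\ne0$. The dealer chooses $u\in\F_q^r$ uniformly subject to $u\cdot v_0=s$, and participant $i$ receives $u\cdot v_i$. This scheme is perfect, and $S$ is an access set exactly when $v_0$ lies in the span of $\{v_i:i\in S\}$.

The count in Step 3 of Theorem \ref{thm_all} used the size of a subcode. For a general scheme, Parseval's identity takes its place. We write $Q(S)=\prod_{i\in S}q_i$.

\begin{lemma}\label{lem_local}
Let $\mathcal A$ be the family of minimal access sets of a perfect scheme, and let $\mathcal U$ be its family of maximal forbidden sets. For every $T\subseteq[n]$,
\[
\sum_{S\in\mathcal A,\ S\subseteq T}\frac1{Q(T\setminus S)}\le1
\qquad\text{and}\qquad
\sum_{U\in\mathcal U,\ U\supseteq T}\frac1{Q(U\setminus T)}\le1.
\]
\end{lemma}
\begin{IEEEproof}
Fix two secrets, which we call $0$ and $1$. For a function $f$ on a finite set, write $\|f\|^2=\sum_x|f(x)|^2$.

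\noindent{\bf Step 1:} For the first inequality we may assume that $T$ is an access set, since otherwise the sum is empty. Put $\phi=P_1-P_0$ and $\phi_S=P_{1,S}-P_{0,S}$. For $a\in\prod_i\mathbb Z_{q_i}$, let
\[
\widehat\phi(a)=\sum_x\phi(x)\exp\Bigl(2\pi\mathrm i\sum_ja_jx_j/q_j\Bigr).
\]
The numbers $\widehat\phi(a)$ with $\supp(a)\subseteq S$ are the Fourier coefficients of $\phi_S$. Hence
\begin{equation}\label{eqn_parseval}
\sum_{\supp(a)\subseteq S}|\widehat\phi(a)|^2=Q(S)\|\phi_S\|^2.
\end{equation}
Let $S\in\mathcal A$. Every proper subset of $S$ is forbidden, so only the $a$ with $\supp(a)=S$ contribute to \eqref{eqn_parseval}. Different members of $\mathcal A$ thus use disjoint sets of coefficients, and
\[
\sum_{S\in\mathcal A,\ S\subseteq T}Q(S)\|\phi_S\|^2\le Q(T)\|\phi_T\|^2.
\]
On an access set the two marginals have disjoint supports. Also, passing to a marginal does not decrease the norm of a nonnegative function. So, for each $S$ in the sum,
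\[
\|\phi_S\|^2=\|P_{0,S}\|^2+\|P_{1,S}\|^2\ge\|P_{0,T}\|^2+\|P_{1,T}\|^2=\|\phi_T\|^2>0.
\]
Dividing by $Q(T)\|\phi_T\|^2$ gives the first inequality.

\noindent{\bf Step 2:} For the second inequality we may assume that $T$ is forbidden. Draw $X$ from $P_0$ and $Y$ from $P_1$ independently, and let $\mathcal E_U$ be the event that they agree on $U$. For a forbidden set $U\supseteq T$, the Cauchy--Schwarz inequality gives
\[
\Pr[\mathcal E_U]=\|P_{0,U}\|^2\ge\frac{\|P_{0,T}\|^2}{Q(U\setminus T)}=\frac{\Pr[\mathcal E_T]}{Q(U\setminus T)}.
\]
If $U,U'\in\mathcal U$ are distinct, then $U\cup U'$ is an access set, so $\Pr[\mathcal E_U\cap\mathcal E_{U'}]=0$. The events $\mathcal E_U$ with $U\supseteq T$ all lie in $\mathcal E_T$, and $\Pr[\mathcal E_T]>0$. Summing over $U$ finishes the proof.
\end{IEEEproof}\vspace*{10pt}

\begin{thm}\label{thm_ss}
A perfect secret sharing scheme has at most $\prod_{i=1}^n(2-1/q_i)$ minimal access sets, and the same bound holds for its maximal forbidden sets. Conversely, for every prime power $q$ and every $n\ge2$, some Massey scheme over $\F_q$ with $n$ participants has at least $(2-1/q)^n/(16\sqrt n)$ minimal access sets.
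\end{thm}
\begin{IEEEproof}
Multiply the first inequality of Lemma \ref{lem_local} by $\prod_{i\notin T}(1-1/q_i)$ and sum over all $T\subseteq[n]$. On the left, each $S\in\mathcal A$ contributes
\[
\prod_{i\notin S}\left(\frac1{q_i}+1-\frac1{q_i}\right)=1.
\]
The right hand side sums to $\prod_i(2-1/q_i)$. For $\mathcal U$, argue in the same way with the second inequality and the multiplier $\prod_{i\in T}(1-1/q_i)$.

For the converse, let $r\ge1$ attain the maximum in \eqref{eqn_mode2}. Fix $v_0\ne0$ in $\F_q^r$, and choose $v_1,\ldots,v_n$ independently and uniformly. An $r$-set is a minimal access set if its vectors form a basis in which $v_0$ has no zero coordinate. This has probability
\[
\frac{(q-1)^r}{q^r-1}\prod_{i=1}^r(1-q^{-i})\ge\frac14\left(1-\frac1q\right)^r.
\]
The claim follows from \eqref{eqn_mode2} by taking expectations.
\end{IEEEproof}\vspace*{10pt}

When each share is a single bit, we obtain the exact order of magnitude. Such schemes are known to be closely tied to binary matroids \cite{BC}, and we include the short reduction that we need.

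\begin{cor}\label{cor_bit}
The largest number of minimal access sets of a perfect scheme with $n$ one-bit shares is $\Theta((3/2)^n/\sqrt n)$.
\end{cor}
\begin{IEEEproof}
Theorem \ref{thm_ss} gives the lower bound. For the upper bound, keep the notation of Lemma \ref{lem_local}. Let $\cC$ consist of all $(a_0,a)\in\F_2^{n+1}$ such that $a_0s+a\cdot x$ is constant on the pairs $(s,x)$ with $s\in\{0,1\}$ and $P_s(x)>0$. This is a linear code. If $(1,a)\in\cC$, then $\supp(a)$ is not forbidden, so it is an access set.

Let $S\in\mathcal A$ have indicator vector $a$. By Step 1 of Lemma \ref{lem_local}, $\phi_S$ is a nonzero multiple of $(-1)^{a\cdot x}$. It is positive on the support of $P_{1,S}$ and negative on that of $P_{0,S}$, so $c=(1,a)\in\cC$. Suppose that a codeword $d\notin\{0,c\}$ is supported inside $\supp(c)$. Then one of $d$ and $c+d$ has first coordinate $1$, and it yields an access set properly contained in $S$. This is impossible, so $c$ is minimal. Hence $|\mathcal A|\le M_2(n+1)$, and Corollary \ref{cor_length} applies.
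\end{IEEEproof}\vspace*{10pt}

\begin{example}
Consider a $t$-out-of-$n$ threshold scheme with $1<t<n$ and all $q_i=q$. The first inequality of Lemma \ref{lem_local} with $|T|=t+1$ gives $q\ge t+1$, which is the bound of \cite{BGK}. The second with $|T|=t-2$ gives $q\ge n-t+2$, which is the bound of Kilian and Nisan. Theorem \ref{thm_ss} shows that counting alone already forces the alphabet to grow: any access structure with $(2-\varepsilon)^n$ minimal access sets needs $q\ge1/\varepsilon$.
\end{example}

\begin{example}
The scheme obtained from a minimal $[n+1,k]$ code, as in \cite{TFL}, has $q^{k-1}$ minimal access sets. By the length bound of \cite{ABNR}, this is at most $q^{(n+1)/(q+1)}<1.32^{n+1}$. Such schemes are therefore exponentially far from the maximum in Theorem \ref{thm_ss}, over every field.
\end{example}

\section{Concluding Remarks}
\label{sec:concl}

We have shown that random codes have the largest possible number of minimal codewords up to a polynomial factor, at every rate and over every field. For binary codes of fixed rate above $1/2$, they are optimal up to a constant factor. The resulting base $2-1/q$ also governs the number of minimal access sets of arbitrary perfect secret sharing schemes.

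Two polynomial gaps remain for $q>2$. For fixed rates in $(1/q,R_q]$, we know $M_q(n,k)$ only up to a factor $O(\sqrt k)$, because the entropy hypothesis of Theorem \ref{thm_anti} fails in our application. The two bounds in Theorem \ref{thm_ss} also differ by a factor $16\sqrt n$. Finally, our results do not narrow the gap between the known bounds on the shortest length of a minimal code, which are about $(q+1)k$ and $2(q+1)k$ for large $q$ \cite{ABNR,BDGP}.

\end{document}
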